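\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Uniform Sobolev estimates from the radiation condition]
{Uniform Sobolev estimates for non-trapping metrics from the radiation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guillarmou and Hassell that, on a
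non-trapping asymptotically conic manifold of dimension $n\geq 3$, the resolvent
$(\Delta-\alpha)^{-1}$ maps $L^{2n/(n+2)}$ to $L^{2n/(n-2)}$ uniformly in
$\alpha\in\cc$. In place of a global parametrix we use the Sommerfeld radiation
condition, which makes the usual local estimates summable over dyadic shells.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the interior of a compact connected manifold $\overline M$ of dimension
$n\geq3$ with non-empty boundary. A smooth metric $g$ on $M$ is called
\emph{asymptotically conic} if, in a collar $(0,\eps)_x\times\pl\overline M$ given by a
boundary defining function $x$,
\begin{equation}\label{metric}
g=\frac{dx^2}{x^4}+\frac{h_x}{x^2}=dr^2+r^2h_{1/r},\qquad r=1/x,
\end{equation}
where the metrics $h_x$ on $\pl\overline M$ depend smoothly on $x\in[0,\eps)$. It is
\emph{non-trapping} if each geodesic tends to infinity in both time directions. We
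extend $r$ from a neighbourhood of infinity to a smooth function $r\geq1$ on $M$. We
write $\Delta\geq0$ for the Laplacian, $R(\alpha)=(\Delta-\alpha)^{-1}$ for its
resolvent, and $\|\cdot\|_s$ for the $L^s$ norm. Throughout,
\[
p=\frac{2n}{n+2},\qquad p'=\frac{2n}{n-2},\qquad q=\frac{2(n+1)}{n-1},\qquad
\theta=\frac nq-\frac n{p'}=\frac1{n+1}.
\]

On $\rr^n$, Kenig, Ruiz and Sogge \cite{KRS} showed that the $L^p\to L^{p'}$ norm of
$R(\alpha)$ is bounded independently of $\alpha$. Our purpose is to give a simpler
proof of the following extension of their result.

\begin{theorem}[Guillarmou--Hassell {\cite[Theorem 1.1]{GH}}]\label{main}
Suppose that $(M,g)$ is asymptotically conic and non-trapping, with $n\geq3$. There
exists $C$ such that, for every $\alpha\in\cc$,
\begin{align}
\|u\|_{p'}&\leq C\|(\Delta-\alpha)u\|_p, && u\in W^{2,p}(M),\label{main1}\\
\|R(\alpha)f\|_{p'}&\leq C\|f\|_p, && f\in L^p(M).\label{main2}
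\end{align}
For $\alpha>0$, $R(\alpha)$ stands for either boundary value $R(\alpha\pm i0)$. Without
the non-trapping hypothesis, both inequalities hold in each half-plane
$\Re\alpha\leq A$, with $C=C(M,g,A)$.
\end{theorem}

\begin{remark}
The remarks of \cite{GH} also give $\alpha$-dependent bounds for other exponents, down to
the Tomas--Stein exponent $q$. These are not part of Theorem~\ref{main} and we do not
treat them. Our argument uses the strict inequality $q<p'$.
\end{remark}

\subsection{Plan of the proof and earlier work}

Besides textbook facts on Sobolev spaces and elliptic regularity, we quote two results.
The first concerns closed manifolds, and we use it only for functions supported in a
coordinate ball.

\begin{quoted}[{Sogge \cite{So}; Dos Santos Ferreira--Kenig--Salo \cite[Theorem 1.1]{DKS}}]
\label{thmA}
Let $G$ be a smooth metric on a closed manifold of dimension $n\geq3$. Put
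$\sigma(p')=\frac12$ and $\sigma(q)=\frac12-\theta$. There exists $C=C(G)$ such that
\begin{align}
\|1_{[k,k+1)}(\sqrt{\Delta_G})\|_{L^2\to L^s}&\leq C(1+k)^{\sigma(s)},
 && k\geq0,\quad s\in\{q,p'\},\label{sogge}\\
\|(\Delta_G-\mu^2-i\eta)^{-1}\|_{L^p\to L^{p'}}&\leq C, && \eta\geq\mu\geq1.\label{dks}
\end{align}
\end{quoted}

The second is the $L^2$ limiting absorption principle away from zero energy. It goes
back to Melrose \cite{Mel} and Vasy--Zworski \cite{VZ}, and the form below is contained in
\cite[Theorems 1.7 and 1.15, Proposition 1.12]{RT}. Non-trapping enters the proof only
through this statement.

\begin{quoted}\label{thmB}
Let $(M,g)$ be asymptotically conic and $0<\la_0<\la_1<\infty$. If $g$ is non-trapping,
$\la_1=\infty$ is also allowed. There exists $C$ such that $u=R(\la^2\pm i\gamma)f$
satisfies
\[
\la\|r^{-1}u\|_2+\|r^{-1}\nabla u\|_2\leq C\|rf\|_2,
\qquad \la_0\leq\la<\la_1,\quad 0<\gamma\leq\la^2 .
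\]
For $f\in C_c^\infty(M)$ and $\la>0$, the limits $R(\la^2\pm i0)f$ exist in
$L^2_{\rm loc}(M)$.
\end{quoted}

Cut $M$ into dyadic shells $S_j$. After rescaling, Theorem~\ref{thmA} applies on each
shell. Combined with sharp $L^2$ bounds, it shows that the blocks
$1_{S_j}R(\alpha)1_{S_k}$ are uniformly bounded from $L^p$ to $L^{p'}$. The difficulty is
to add up the blocks, and we overcome it by proving that their norms are
$O(2^{-\theta|j-k|/2})$.

The reason for this decay is as follows. A wave $u$ of frequency $\la$ emitted from $S_k$
is almost radial when it reaches a distant shell $S_j$, so that $v=e^{-i\la r}u$ varies
slowly there. One multiplier identity makes this quantitative (Section~\ref{sec:rad}).
We apply Sogge's $L^q$ estimate to $v$ and to $\nabla v$, and pass from $L^q$ to $L^{p'}$
by the Gagliardo--Nirenberg inequality for $v$ rather than for $u$. Since $|u|=|v|$, the
smallness of $\nabla v$ becomes smallness of $u$ in $L^{p'}$ (Lemma~\ref{gain}). The
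blocks are summed in Section~\ref{sec:sum}.

The proof in \cite{GH} rests on the construction of the resolvent and the spectral measure
as Legendre distributions at high and low energies \cite{HW,GHS1}, and on the restriction
theorem and kernel bounds of \cite{GHS2}. It adds microlocal partitions of unity adapted
to the geodesic flow, and complex interpolation. Hassell and Zhang \cite{HZ} obtain the
estimate again from an endpoint inhomogeneous Strichartz inequality, which they prove
with the same machinery. We use none of this. In particular we need no information on
the kernel of $R(\alpha)$, conjugate points play no role, and no low-energy result is
quoted.

Several ingredients are borrowed. Gluing local estimates by means of $L^2$ bounds is
familiar from the work of Staffilani and Tataru \cite{ST} on Strichartz inequalities. The
global-in-time results of Tataru \cite{Ta} and Bouclet--Mizutani \cite{BM} supplement
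such $L^2$ bounds with a parametrix near infinity. The multiplier in
Lemma~\ref{exterior} is that of Morawetz and Ludwig \cite{ML}, and its use at complex
energy follows Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}; see also the
survey \cite{CK}. Radiation estimates on asymptotically conic manifolds, with constants
depending on the energy, are proved in \cite{RT}. The principle that a wave travelling in
few directions cannot saturate \eqref{sogge} above the exponent $q$ appears, in a
different form, in Sogge--Zelditch \cite{SZ}. What we have not found in the literature is
Lemma~\ref{gain} and its use to obtain decay between shells.

\section{Estimates when $|\arg\alpha|\geq\pi/4$}\label{sec:sector}

We write $a\lesssim b$ for $a\leq Cb$, where $C$ depends only on $(M,g)$, and also on $A$
in the trapping case.

\subsection{Geometry at scale $r$}
Let $r_0\geq1$ be a constant so large that \eqref{metric} is valid on $\{r\geq r_0\}$. It
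will be enlarged in Lemmas~\ref{HS} and~\ref{exterior}, depending only on $(M,g)$. On this
set put $m=\Div\pl_r$. Then
$rm=n-1-\frac x2\operatorname{tr}(h_x^{-1}\pl_xh_x)$ and
$\Hess(r^2/2)=g-\frac r2\pl_xh_x$. Hence, in the norms defined by $g$,
\begin{equation}\label{geom}
\Hess(r^2/2)=g+O(r^{-1}),\qquad rm=n-1+O(r^{-1}),\qquad \nabla(rm)=O(r^{-2}).
\end{equation}

The substitution $r=\rho t$ turns $\rho^{-2}g$ into $dt^2+t^2h_{1/(\rho t)}$. On
$\frac14\leq t\leq4$ this family is smooth in $1/\rho$ up to $1/\rho=0$, so $M$ has
bounded geometry at scale $r$. More precisely, for small $c\in(0,1)$ and $z\in M$, put
$\ell=c\,r(z)$. Normal coordinates divided by $\ell$ identify $B(z,2\ell)$ with the ball
$B_2\subset\rr^n$. We call this the \emph{chart at $z$}. In it the metric $G=\ell^{-2}g$
tends to the Euclidean metric $e$ in $C^\infty(\overline B_2)$ as $c\to0$, uniformly in
$z$. For fixed small $c$ we have $r(z)/2<r<3r(z)/2$ in the chart, and each set
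$\{\rho\leq r\leq2\rho\}$ is covered by a bounded number of balls $B(z,\ell/2)$ centred
in that set.

\subsection{Hardy and Sobolev inequalities}
The next lemma is well known.

\begin{lemma}\label{HS}
For $u\in H^1(M)$ we have $\|u/r\|_2+\|u\|_{p'}\lesssim\|\nabla u\|_2$.
\end{lemma}

\begin{proof}
We may take $u\in C_c^\infty(M)$. Since $n\geq3$, \eqref{geom} gives
$\Div(r^{-1}\pl_r)=(rm-1)/r^2\geq1/(2r^2)$ for $r\geq r_0$, if $r_0$ is large. Integrate
$\Div(|u|^2r^{-1}\pl_r)$ over $\{r>r_0\}$. The boundary term is non-positive, so
\[
\frac12\int_{r>r_0}\frac{|u|^2}{r^2}\leq2\int_{r>r_0}\frac{|u|}{r}\,|\nabla u| .
\]
This bounds $u/r$ on $\{r>r_0\}$. The Poincar\'e inequality on the compact connected set
$\{r\leq2r_0\}$ then bounds it on the rest of $M$. The Sobolev inequality on $B_1$, read in
the chart at $z$, gives
$\|u\|_{L^{p'}(B(z,\ell))}\lesssim\big\||\nabla u|+|u|/r\big\|_{L^2(B(z,\ell))}$. Sum over
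a covering with bounded overlap, using $p'\geq2$.
\end{proof}

\begin{prop}\label{sector}
Inequality \eqref{main2} holds uniformly for $f\in C_c^\infty(M)$ and non-real $\alpha$
with $\Re\alpha\leq|\Im\alpha|$.
\end{prop}

\begin{proof}
For $u=R(\alpha)f$ we have $\|\nabla u\|_2^2-\alpha\|u\|_2^2=\langle f,u\rangle$. Real and
imaginary parts give $\|\nabla u\|_2^2\leq2|\langle f,u\rangle|\leq2\|f\|_p\|u\|_{p'}$, and
Lemma~\ref{HS} applies.
\end{proof}

We shall also need the localized form of this energy identity. If $u\in H^2_{\rm loc}$,
$(\Delta-\alpha)u=f$, and $\chi$ is real, Lipschitz and compactly supported, then
\begin{equation}\label{energy}
\|\nabla(\chi u)\|_2^2=\Re\langle f,\chi^2u\rangle+(\Re\alpha)\|\chi u\|_2^2
+\|u\nabla\chi\|_2^2 .
\end{equation}

\section{Estimates on a single shell}\label{sec:local}

From now until Section~\ref{sec:end} we assume
\begin{equation}\label{alpha}
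\alpha=\la^2+i\gamma,\qquad \la>0,\qquad 0<\gamma\leq\la^2,
\end{equation}
and also $\la^2\leq A$ if $g$ is trapping. On $\{r>r_0\}$, direct computation gives
\begin{equation}\label{conj}
e^{-i\la r}(\Delta-\alpha)e^{i\la r}=\Delta-2i\la D-i\gamma,\qquad D=\pl_r+m/2 .
\end{equation}

\subsection{Estimates in a chart}
We need Theorem~\ref{thmA} with one constant for all charts. Much stronger uniformity
statements are known \cite{Sm}, but the one we require follows from Theorem~\ref{thmA} as
stated.

\begin{lemma}\label{chart}
There are a neighbourhood $\mathcal U$ of $e$ in $C^\infty(\overline B_2)$ and a constant
$K$ with the following property. Let $G\in\mathcal U$, $\mu\geq1$, $\eta\geq0$ and
$P=\Delta_G-\mu^2-i\eta$. If $w\in H^2$ has compact support in $B_1$ and $Pw=F_1+F_2$, then
\begin{align}
\|w\|_{p'}&\leq K\big(\mu^{1/2}\|w\|_2+\mu^{-1/2}\|F_1\|_2+\|F_2\|_p\big),\label{loc1}\\
\mu^\theta\|w\|_q&\leq K\big(\mu^{1/2}\|w\|_2+\mu^{-1/2}\|Pw\|_2\big).\label{loc2}
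\end{align}
\end{lemma}

\begin{proof}
First let $G$ be a fixed metric on a closed manifold. For $t\in[k,k+1)$ we have
$|t^2-\mu^2-i(\eta+\mu)|\gtrsim(k+\mu)(1+|k-\mu|)$. So \eqref{sogge} and Cauchy--Schwarz in
$k$ give
\[
\|(P-i\mu)^{-1}\|_{L^2\to L^s}\leq C(G)\,\mu^{\sigma(s)-1},\qquad s\in\{q,p'\}.
\]
Apply this and \eqref{dks} to $w=(P-i\mu)^{-1}(Pw-i\mu w)$. We obtain \eqref{loc1} and
\eqref{loc2} for all $w\in H^2$, with a constant depending on $G$.

Next we record the effect of scaling. Replace $(G,\mu,\eta,F_i)$ by
$(\eps^2G,\mu/\eps,\eta/\eps^2,F_i/\eps^2)$. Apart from a common factor $\eps^{n/2-1}$, the
first term on each right side is multiplied by $\eps^{1/2}$, the second by $\eps^{-1/2}$,
and all other terms are unchanged.

Let $K(G)$ be the best constant on $B_1$, and suppose that it is unbounded on every
neighbourhood of $e$. Take disjoint balls $B(y_\nu,2\eps_\nu)$, $\nu\geq1$, in a flat
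torus, with $\eps_\nu\leq1$. Take $\chi\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$.
Choose $G_\nu$ with $K(G_\nu)\geq\nu\eps_\nu^{-1/2}$, so close to $e$ that the matrix
function $H_\nu(y)=\big(\chi(G_\nu-e)\big)\big((y-y_\nu)/\eps_\nu\big)$ has $C^\nu$ norm at
most $2^{-\nu}$. Then $e+\sum_\nu H_\nu$ is a smooth metric on the torus, containing an
isometric copy of each $(B_1,\eps_\nu^2G_\nu)$. The two preceding paragraphs give
$K(G_\nu)\leq C\eps_\nu^{-1/2}$ with $C$ independent of $\nu$, a contradiction.
\end{proof}

Fix $c$ so small that $G\in\mathcal U$ in every chart. There we take $\mu=\la\ell$ and
$\eta=\gamma\ell^2$, so that $P=\ell^2(\Delta-\alpha)$. Fix also
$\psi\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$.

\subsection{The basic estimate}
For $j\geq0$ set
\[
\rho_j=2^j\max\big(2r_0,(c\la)^{-1}\big),\qquad \Omega_j=\{r<\rho_j\},\qquad
N_j=(\la/\rho_j)^{1/2}.
\]
The shells are $S_0=\Omega_0$ and $S_j=\Omega_j\setminus\Omega_{j-1}$ for $j\geq1$. Except
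when $j=0$ and $c\la<1$, the shell $S_j$ is covered by a bounded number of balls
$B(z,\ell/2)$ with $z\in\overline{S_j}$, $\ell$ comparable to $\rho_j$, and
$\mu=\la\ell\geq1$.

\begin{lemma}\label{basic}
If $u\in H^2_{\rm loc}(M)$ and $(\Delta-\alpha)u=f_1+f_2$, then for all $j\geq0$
\[
\|u\|_{L^{p'}(S_j)}\lesssim N_j\|u\|_{L^2(\Omega_{j+1})}
+N_j^{-1}\|f_1\|_{L^2(\Omega_{j+1})}+\|f_2\|_{L^p(\Omega_{j+1})}.
\]
\end{lemma}

\begin{proof}
Call the right side $J$. Take a cutoff $\chi$ supported in $\Omega_{j+1}$ and equal to $1$
on $\{r\leq3\rho_j/2\}$, with $|\nabla\chi|\lesssim\rho_j^{-1}\leq\la$. In \eqref{energy},
estimate the $f_2$ term by H\"older's inequality and Lemma~\ref{HS}. With norms taken over
$\Omega_{j+1}$, this gives
\begin{equation}\label{cacc}
\|\nabla(\chi u)\|_2\lesssim\la\|u\|_2+\la^{-1}\|f_1\|_2+\|f_2\|_p\leq(\la\rho_j)^{1/2}J .
\end{equation}
If $j=0$ and $c\la<1$, then $\la\rho_0\leq2r_0/c$, and Lemma~\ref{HS} finishes the proof.
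Otherwise apply \eqref{loc1} to $\psi u$ in each chart of the covering. In terms of $g$ it
yields
\[
\|\psi u\|_{p'}\lesssim J+N_j^{-1}\|[\Delta,\psi]u\|_2 .
\]
Since $\chi=1$ in the chart, Hardy's inequality and \eqref{cacc} give
$\|[\Delta,\psi]u\|_2\lesssim\rho_j^{-1}\|\nabla(\chi u)\|_2\lesssim N_jJ$.
\end{proof}

\subsection{The gain for almost radial waves}
The following improvement of Lemma~\ref{basic} is the main point of the proof.

\begin{lemma}\label{gain}
Let $j\geq1$, and let $u\in H^1(M)$ solve $(\Delta-\alpha)u=0$ in $\{r>\rho_j/4\}$. Suppose
that, for some $a>0$ and $0<\delta\leq1$,
\begin{equation}\label{hyp}
\|u\|_{L^2(\Omega_{j+1})}\leq a,\qquad \|\nabla(e^{-i\la r}u)\|_{L^2(M)}\leq\delta\la a .
\end{equation}
Then $\|u\|_{L^{p'}(S_j)}\lesssim\delta^\theta N_j\,a$.
\end{lemma}

\begin{proof}
Work in one chart of the covering of $S_j$. It lies in $\{\rho_j/4<r<\rho_{j+1}\}$, where
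$u$ is smooth and \eqref{conj} holds. Multiply $u$ by a constant so that $a=\ell^{n/2}$,
put $v=e^{-i\la r}u$, and take all norms with respect to $G$. By \eqref{hyp} and Hardy's
inequality for $v$,
\[
\|v\|_{L^2(B_1)}\leq1,\qquad \|v\|_{H^1(B_1)}\lesssim\delta\mu .
\]
We have $Lv=0$, where
\[
L=e^{-i\la r}Pe^{i\la r}=\Delta_G-2i\mu D_G-i\eta ,\qquad D_G=\ell D .
\]
The coefficients of the first order operator $D_G$ are bounded in $C^\infty(B_1)$,
uniformly over all charts. Let $\tilde\psi\in C_c^\infty(B_1)$ equal $1$ on $B_{3/4}$. As
$\Delta_G$ is symmetric,
\[
\|\Delta_G(\tilde\psi v)\|_2\leq\|(\Delta_G-i\eta)(\tilde\psi v)\|_2
=\|2i\mu\tilde\psi D_Gv+[\Delta_G,\tilde\psi]v\|_2\lesssim\delta\mu^2 .
\]
Elliptic regularity therefore gives $\|v\|_{H^2(B_{3/4})}\lesssim\delta\mu^2$.

Let $T$ be the operator $v\mapsto\psi v$, of order $d=0$, or one of the operators
$v\mapsto\pl_i(\psi v)$, of order $d=1$. Then $LTv=[\Delta_G,T]v-2i\mu[D_G,T]v$, and these
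two commutators have orders $d+1$ and $d$. Hence
\[
\|Tv\|_2+\mu^{-1}\|LTv\|_2\lesssim
\|v\|_{H^d(B_{3/4})}+\mu^{-1}\|v\|_{H^{d+1}(B_{3/4})}\lesssim(\delta\mu)^d .
\]
Now \eqref{loc2}, applied to $w=e^{i\la r}Tv$, gives
$\|Tv\|_q\lesssim\mu^{1/2-\theta}(\delta\mu)^d$. Since $1/p'=1/q-\theta/n$, the
Gagliardo--Nirenberg inequality yields
\[
\|\psi u\|_{p'}=\|\psi v\|_{p'}\lesssim
\|\psi v\|_q^{1-\theta}\|\nabla(\psi v)\|_q^\theta\lesssim\delta^\theta\mu^{1/2}.
\]
Returning to $g$ multiplies the $L^{p'}$ norm by $\ell^{n/2-1}$, and
$\ell^{n/2-1}\mu^{1/2}=(\la/\ell)^{1/2}a\lesssim N_ja$. Sum over the covering.
\end{proof}

\section{The radiation condition}\label{sec:rad}

We now verify \eqref{hyp} for $u=R(\alpha)f$, starting with functions supported near
infinity.

\begin{lemma}\label{exterior}
If $r_0$ is large enough, then every $w\in H^1(M)\cap H^2_{\rm loc}(M)$ supported in
$\{r>r_0\}$ satisfies
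\[
\|\nabla(e^{-i\la r}w)\|_2\lesssim\|r(\Delta-\alpha)w\|_2 .
\]
\end{lemma}

\begin{proof}
If $\chi\in C_c^\infty(\rr)$ equals $1$ near $0$, then $r[\Delta,\chi(r/\rho)]w\to0$ in
$L^2$ as $\rho\to\infty$, because $w\in H^1$. After truncating and mollifying we may thus
assume $w\in C_c^\infty(\{r>r_0\})$. Put $v=e^{-i\la r}w$,
$F=e^{-i\la r}(\Delta-\alpha)w$ and $\tau=\gamma/(2\la)$. By \eqref{conj},
\begin{equation}\label{veq}
\Delta v-2i\la(D+\tau)v=F .
\end{equation}
Let $a=\|\nabla v\|_2$ and $b=\|rF\|_2$. The constants below do not depend on $r_0$.
Hardy's inequality gives $\|v/r\|_2+\|Dv\|_2\lesssim a$. Since $\gamma\leq\la^2$,
\begin{equation}\label{tau}
4\tau^2\|v\|_2^2\leq\gamma\|w\|_2^2=-\Im\langle(\Delta-\alpha)w,w\rangle\lesssim ab .
\end{equation}
Pair \eqref{veq} with $r(D+\tau)v$ and take real parts. The term containing $\la$ is purely
imaginary, so
\begin{equation}\label{mult}
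\Re\langle\Delta v,rDv\rangle+\tau\Re\langle\Delta v,rv\rangle
=\Re\langle rF,(D+\tau)v\rangle\leq Cb\,(a+\sqrt{ab}).
\end{equation}
Integrating by parts, with $r\pl_r=\nabla(r^2/2)$ and $\Div(r\pl_r)=1+rm$, we find
\begin{align*}
\Re\langle\Delta v,r\pl_rv\rangle
 &=\int\Hess(r^2/2)(\nabla v,\nabla\bar v)-\tfrac12\int(1+rm)|\nabla v|^2,\\
\Re\langle\Delta v,\tfrac12rm\,v\rangle
 &=\tfrac12\int rm\,|\nabla v|^2+\tfrac12\Re\int\bar v\,\nabla v\cdot\nabla(rm),\\
\Re\langle\Delta v,rv\rangle&=\int r|\nabla v|^2+\Re\int\bar v\,\pl_rv .
\end{align*}
By \eqref{geom} and Hardy's inequality, the first two lines add up to at least
$(\frac12-C/r_0)a^2$, which exceeds $a^2/4$ for large $r_0$. By \eqref{tau}, $\tau$ times
the third line is at least $-Ca\sqrt{ab}$. So \eqref{mult} gives
$a^2\lesssim ab+(a+b)\sqrt{ab}$, and therefore $a\lesssim b$.
\end{proof}

The constant $r_0$ is now fixed.

\begin{prop}\label{L2}
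Let $2r_0\leq\rho'\leq\rho$, let $f\in L^2(M)$ vanish for $r>\rho'$, and put
$u=R(\alpha)f$. Then
\[
\|\nabla(e^{-i\la r}u)\|_2\lesssim\rho'\|f\|_2,\qquad
\la\|u\|_{L^2(r<\rho)}\lesssim\sqrt{\rho\rho'}\,\|f\|_2 .
\]
\end{prop}

\begin{proof}
Since $\gamma>0$, we have $u\in H^1\cap H^2_{\rm loc}$. Put $v=e^{-i\la r}u$ and
\[
b=\|rf\|_2\leq\rho'\|f\|_2,\qquad
E=\|\nabla u\|_{L^2(r<2r_0)}+(1+\la)\|u\|_{L^2(r<2r_0)} .
\]
Apply Lemma~\ref{exterior} to $\varphi u$, where $\varphi$ is smooth, supported in
$\{r>r_0\}$ and equal to $1$ on $\{r\geq2r_0\}$. Both $\|r[\Delta,\varphi]u\|_2$ and
$\|\nabla v\|_{L^2(r<2r_0)}$ are $O(E)$, so
\begin{equation}\label{modE}
\|u/r\|_2\lesssim\|\nabla v\|_2\lesssim b+E .
\end{equation}

\noindent\textbf{The compact part.}
We claim that $E\lesssim b$; by \eqref{modE}, this implies the first assertion. For
$0<\eps<1$ let
\[
\chi=\big(1-\eps\log_+(r/2r_0)\big)_+,\qquad \la_0=\eps e^{-1/\eps}/(2r_0).
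\]
Then $\chi=1$ on $\{r\leq2r_0\}$ and $|\nabla\chi|\leq\eps/r$. If $\la\leq\la_0$, then also
$\la\chi\leq\eps/r$. For such $\la$, Hardy's inequality, \eqref{energy} and \eqref{modE}
give
\[
E^2\lesssim\|\nabla(\chi u)\|_2^2\leq b\|u/r\|_2+2\eps^2\|u/r\|_2^2
\lesssim b(b+E)+\eps^2(b+E)^2,
\]
with constants independent of $\eps$. Fixing $\eps$ small proves the claim for
$\la\leq\la_0$. For $\la\geq\la_0$ it follows from Theorem~\ref{thmB}.

\medskip
\noindent\textbf{The flux.}
Pair $(\Delta-\alpha)u=f$ with $\phi u$, where $\phi=(\rho-\max(r,r_0))_+$, and take
imaginary parts:
\[
\Im\int_{r_0<r<\rho}\bar u\,\pl_ru=-\Im\langle f,\phi u\rangle-\gamma\int\phi|u|^2
\leq\rho\|f\|_2\|u\|_{L^2(r<\rho')} .
\]
On the left, $\Im(\bar u\,\pl_ru)=\la|u|^2+\Im(\bar v\,\pl_rv)$. Hence
$U(\rho)=\la\|u\|_{L^2(r<\rho)}$ satisfies
\[
U(\rho)^2\leq E^2+U(\rho)\|\nabla v\|_2+\rho\|f\|_2\,U(\rho').
\]
As $E+\|\nabla v\|_2\lesssim\rho'\|f\|_2$, we get
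$U(\rho)^2\lesssim(\rho'\|f\|_2)^2+\rho\|f\|_2\,U(\rho')$. The case $\rho=\rho'$ gives
$U(\rho')\lesssim\rho'\|f\|_2$. Substituting this back proves the second assertion.
\end{proof}

\section{Estimates up to the spectrum}\label{sec:sum}

\subsection{Decay between shells}

\begin{prop}\label{blocks}
For $\alpha$ as in \eqref{alpha} and all $j,k\geq0$,
\[
\|1_{S_j}R(\alpha)1_{S_k}\|_{L^p\to L^{p'}}\lesssim2^{-\theta|j-k|/2}.
\]
\end{prop}

\begin{proof}
Since $\Delta$ is real and self-adjoint, $R(\alpha)$ is its own transpose for the bilinear
pairing $\int_Mf_1f_2$. It therefore suffices to bound $1_{S_k}R(\alpha)1_{S_j}$ for
$j\geq k$. Put $\delta=(\rho_k/\rho_j)^{1/2}=2^{-(j-k)/2}$.

First let $f\in L^2$ vanish outside $\Omega_{k+1}$, and let $u=R(\alpha)f$.
Proposition~\ref{L2}, with $\rho'=\rho_{k+1}$ and $\rho=\rho_{j+1}$, says that \eqref{hyp}
holds with this $\delta$ and with $a=CN_j^{-1}N_k^{-1}\|f\|_2$. It follows that
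\begin{equation}\label{half}
\|R(\alpha)f\|_{L^{p'}(S_j)}\lesssim\delta^\theta N_k^{-1}\|f\|_2 .
\end{equation}
Indeed, if $j\geq k+3$, then $f=0$ on $\{r>\rho_j/4\}$ and Lemma~\ref{gain} applies. If
$j\leq k+2$, then $\delta\geq1/2$ and $N_j\geq N_k/2$, and we use Lemma~\ref{basic} with
$f_1=f$, $f_2=0$.

Now let $f\in L^2$ vanish outside $S_j$. The transpose of \eqref{half} reads
\[
N_k\|R(\alpha)f\|_{L^2(\Omega_{k+1})}\lesssim\delta^\theta\|f\|_p .
\]
Lemma~\ref{basic} on $S_k$, with $f_1=0$ and $f_2=f$, then gives
\[
\|R(\alpha)f\|_{L^{p'}(S_k)}\lesssim\delta^\theta\|f\|_p+\|f\|_{L^p(\Omega_{k+1})}.
\]
The last term vanishes unless $j\leq k+1$, so it is also $O(\delta^\theta\|f\|_p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:end}
In the trapping case we consider only $\Re\alpha\leq A$. Let $f\in C_c^\infty(M)$. For
$\alpha$ as in \eqref{alpha}, Proposition~\ref{blocks} gives
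\[
\|R(\alpha)f\|_{L^{p'}(S_j)}\lesssim\sum_{k\geq0}2^{-\theta|j-k|/2}\|f\|_{L^p(S_k)} .
\]
Convolution with a summable sequence is bounded on $\ell^p$, and $\ell^p\subset\ell^{p'}$.
Hence $\|R(\alpha)f\|_{p'}\lesssim\|f\|_p$. Complex conjugation and
Proposition~\ref{sector} extend this to all non-real $\alpha$.

For real $\alpha\neq0$, the functions $R(\alpha\pm i\gamma)f$ converge in $L^2_{\rm loc}$ as
$\gamma\downarrow0$. This is clear if $\alpha<0$, and is part of Theorem~\ref{thmB} if
$\alpha>0$. By Fatou's lemma the limits obey the same bound. For $\alpha=0$, the function
$u=\Delta^{-1}f$ is the solution of $\Delta u=f$ in the completion of $C_c^\infty(M)$ for the
norm $\|\nabla u\|_2$. It satisfies $\|\nabla u\|_2^2=\langle f,u\rangle$, so the bound
follows from Lemma~\ref{HS}. By density, \eqref{main2} holds for all $f\in L^p(M)$.

Finally, if $u\in C_c^\infty(M)$ and $\alpha\notin\rr$, then
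$u=R(\alpha)(\Delta-\alpha)u$, so \eqref{main1} follows from \eqref{main2}. Letting
$\Im\alpha\to0$ gives \eqref{main1} for real $\alpha$. Truncation by $\chi(r/\rho)$ and
mollification show that $C_c^\infty(M)$ is dense in $W^{2,p}(M)$, and so \eqref{main1} holds
on that space. \qed

\end{document}
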